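# Stationary phase along every curve for linearly constrained Kloosterman families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebadi computed the wild local monodromy of the sheaf $\mathcal W_n$ of linearly constrained Kloosterman sums at the infinite end of a ray. We determine its entire local monodromy, including the tame part and all Jordan blocks, at every point of every parameter curve, for all $n$ and in every odd characteristic. We deduce the characteristic cycle of $\mathcal W_n$ on $(\mathbb P^1)^n$. We also prove that its monodromy group on the symmetric locus is the full symplectic group.

## 1. Introduction

Let $p$ be an odd prime and $k=\overline{\mathbb F}_p$. Sheaves are $\overline{\mathbb Q}_\ell$-sheaves with $\ell\ne p$. We write $\mathcal L_\psi(f)$, $\mathcal Q(f)$ and $\mathrm{Kl}(f)$ for the pull-backs by $f$ of the Artin–Schreier, quadratic Kummer and rank-two Kloosterman sheaves. A tame unipotent Jordan block of size $j$ is denoted $U_j$. Put
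$$b_n=\binom n{\lfloor n/2\rfloor},\qquad r(n)=2^n-b_n,\qquad \nu_{n,j}=\binom nj-\binom n{j-1}.$$

For $h\in\mathbb G_m^n$ consider the following sheaf on the punctured $t$-line:
$$\mathcal N_h=\mathcal L_\psi(t)\otimes\bigotimes_{i=1}^n\mathrm{Kl}(h_it).$$
Ebadi [E1, E2] constructed a lisse sheaf $\mathcal W_n$ on $\mathbb G_m^n$, of rank $r(n)$ and pure of weight $n+1$, with fibres $H^1(\mathbb P^1,j_*\mathcal N_h)$. It governs the sums of $\psi(u_1^{-1}+\dots+u_n^{-1})$ over $\sum h_iu_i=-1$. The constraint $\sum h_iu_i=-\lambda$ reduces to this one by $h\mapsto h/\lambda$. The critical values of the phase are the nonzero numbers $-(\pm\sqrt{h_1}\pm\dots\pm\sqrt{h_n})^2$.

### 1.1. Previous results

For $n\le2$ the sheaf is explicit. For general $n$, the best results I know are the following.

* On a ray $x\mapsto xa$, [E3, Theorem A] gives the wild part of the monodromy at $x=\infty$. It determines the tame part only when no critical point escapes to infinity. The unipotent monodromy at $x=0$ is in [E2].
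* On a coordinate line, [E1, Theorem C] gives the slopes and the tame Jordan blocks.
* A formula for the conductor on a general curve in terms of critical values is left open in [E3], in the remark "Precise remaining microlocal problem".
* A recursion for the characteristic cycle on $(\mathbb P^1)^n$ is obtained in [E3, Appendix A] under an unproved hypothesis on the singular support. It is conditional even for $n=2$. The sequel [E4] also sets aside the mixed boundary strata of higher codimension.
* For even $n$, [E3, Theorem D(iii)] shows that the monodromy group on the symmetric locus is contained in $\mathrm{Sp}_{r(n)}$. Equality is left open for $n\ge4$. Special linear monodromy on rays is proved there only for the geometric generic direction, with $p>\max(2,n)$.

We extend Theorem A of [E3] to all curves and to the whole inertia representation, and we settle these open questions.

### 1.2. The main theorem

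An *arc* consists of a closed point on a smooth curve over $k$ and nonzero rational functions $h_1,\dots,h_n$ on that curve. Let $\mathcal O$ be the henselian local ring at the point, with fraction field $K$, uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. Put $K'=K(\sqrt\pi)$ and $I=\mathrm{Gal}(K^{\rm sep}/K)$. Fix a character $\chi$ of $I$ of order four. We want to determine the representation
$$V=\mathcal W_{n,h}\quad\text{of } I.$$

Put $e_i=-v(h_i)$. For $A\subseteq\{1,\dots,n\}$ define
$$\Omega_A=\{s\in K'^{A}:s_i^2=h_i\},\qquad L(s)=\sum_{i\in A}s_i,\qquad d(s)=-v(L(s)^2)\in\mathbb Z\cup\{-\infty\}.$$
The set $\Omega_\emptyset$ is a point, with $L=0$. Write $\Omega=\Omega_{\{1,\dots,n\}}$.

**Saddles.** A *saddle* is a pair $\gamma=\{s,-s\}\subseteq\Omega_A$ such that
$$d(s)>0\qquad\text{and}\qquad A=\{i:e_i+d(s)>0\}.$$
The group $I$ permutes the saddles. The stabilizer $I_\gamma$ has index at most two, and its fixed field is $K_\gamma=K(s_is_j:i,j\in A)$. With $c=L(s)$, define a representation of $I_\gamma$ by
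$$V_\gamma=\mathcal L_\psi(-c^2)\otimes\mathcal Q\Big(c^2\prod_{i\in A}cs_i\Big)\otimes\bigotimes_{i\notin A}\mathrm{Kl}(h_ic^2).$$
The factor $\mathrm{Kl}(h_ic^2)$ is $U_2$ if $e_i+d(s)<0$, and is trivial of rank two if $e_i+d(s)=0$. Put
$$V_{\rm sad}=\bigoplus_{\gamma\bmod I}\mathrm{Ind}_{I_\gamma}^IV_\gamma .$$

**The remaining part.** By Grothendieck's monodromy theorem, $V$ is a sum of representations $\rho\otimes U_j$ with $\rho$ irreducible of finite image. Such a sum is determined up to isomorphism by the additive invariant
$$\mathrm{ch}(\rho\otimes U_j)=\rho\cdot(T^{j-1}+T^{j-3}+\dots+T^{1-j}).$$
This is a Laurent polynomial over the representation ring of $I$. We allow rational coefficients in that ring.

For integers $m\ge0$ and $\mu\in\frac12\mathbb Z$, put
$$B_\mu=\{i:e_i>\mu\},\qquad Z_m=\{i:e_i=m\},\qquad A_m=B_m\cup Z_m .$$
We use the following explicit quantities.

* $\Theta(A,m)=\chi^{\sum_{i\in A}(e_i-m)}$ if $e_i\equiv m\pmod 2$ for all $i\in A$. Otherwise $\Theta(A,m)$ is this character multiplied by $(1+\chi^2)/2$.
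* $S_0=\#\{s\in\Omega_{A_0}:d(s)\le0\}\,\Theta(A_0,0)$. For $m>0$, $S_m=\frac12\#\{s\in\Omega_{A_m}:d(s)=m\}\,\Theta(A_m,m)$.
* $R_\mu=0$ if $\mu\le0$ or $|B_\mu|$ is odd, and $R_\mu=1$ if $\mu>0$ and $B_\mu=\emptyset$. In the other cases,
$$R_\mu=\tfrac12\#\{s\in\Omega_{B_\mu}:d(s)<\mu\}\,\Theta(B_\mu,\max_ie_i).$$
* Partition $Z_m$ according to the residues $\bar h_i\in k^\times$ of $\pi^mh_i$. If some class has odd size, put $\kappa_m=0$. If the sizes are $2g_1,2g_2,\dots$, put $\kappa_m=\prod_j\frac1{g_j+1}\binom{2g_j}{g_j}$. The empty product is $1$.
* $\phi_l(T)=\sum_{0\le j\le l/2}\nu_{l,j}(T^{2j-l-1}-1)$ and $\Phi_l=\frac12\big(\phi_l(T)+\phi_l(T^{-1})\big)$.

**Theorem 1.** *For every odd $p$, every $n\ge1$ and every arc,*
$$V\cong V_{\rm sad}\oplus V_{\rm reg},$$
*where $V_{\rm reg}$ is the tame representation determined by*
$$\mathrm{ch}\,V_{\rm reg}=\sum_{m\ge0}(T+T^{-1})^{n-|A_m|}\Big(S_m+\Phi_{|Z_m|}R_{m+\frac12}+\Phi_0\big(R_{m-\frac12}-2\kappa_mR_m\big)\Big)-\Phi_n-b_n.\tag{1}$$

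The terms with $m>\max(0,e_1,\dots,e_n)$ vanish. No transversality or separability is assumed. Pole orders may be divisible by $p$, and critical points may collide or escape to any order.

### 1.3. Consequences

For $f\in K'$, let $\mathrm{sw}'(f)$ be the Swan conductor of $\mathcal L_\psi(f)$ over $K'$. It is the pole order of $f$ in $K'$ after Artin–Schreier reduction.

**Corollary 2 (the conductor on every curve).** *The restriction of $V$ to wild inertia is the sum of $\bigoplus_{s\in\Omega/\pm}\mathcal L_\psi(-L(s)^2)$ and $r(n)-2^{n-1}$ trivial characters. Hence*
$$\mathrm{Swan}(V)=\frac12\sum_{s\in\Omega/\pm}\mathrm{sw}'(L(s)^2)\le\sum_{s\in\Omega/\pm}\max(d(s),0).$$
*Equality holds exactly when no positive $d(s)$ is divisible by $p$.*

**Corollary 3 (all rays).** *Consider the arc $h=xa$ at $x=\infty$, where $a\in(k^\times)^n$. Let $c_1,\dots,c_{2^{n-1}}$ be the numbers $(\sqrt{a_1}\pm\dots\pm\sqrt{a_n})^2$. Let $\delta$ be the number of them that vanish, and put $\kappa=\kappa_1$. The wild part of $V$ is $\bigoplus_{c_i\ne0}\mathcal L_\psi(-c_ix)\otimes\mathcal Q(x)^{\otimes(n+1)}$. The tame part is*
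$$\begin{cases}(\chi\oplus\chi^3)^{\oplus\delta}\oplus U_1^{\oplus(2^{n-1}-b_n-\delta)},&n\text{ odd},\\[2pt](\chi^2)^{\oplus\delta}\oplus U_2^{\oplus(\delta-\kappa)}\oplus U_1^{\oplus(2^{n-1}-b_n-2\delta+2\kappa)},&n\text{ even}.\end{cases}$$

The wild part and the case $\delta=0$ recover [E3, Theorem A(i)–(iii)].

Next let $j:\mathbb G_m^n\hookrightarrow X=(\mathbb P^1)^n$. A *coordinate stratum* $Z\subseteq X$ is obtained by setting some coordinates equal to $0$ and some others equal to $\infty$. Let $l(Z)$ be the number set equal to $\infty$. Singular supports and characteristic cycles are those of the reduction modulo $\ell$ of a lattice.

**Theorem 4.** *For all $n\ge1$ and all odd $p$,*
$$CC(j_!\mathcal W_n)=(-1)^n\sum_Z\big(2^{\,n-l(Z)}3^{\,l(Z)}-b_n\big)\,[T^*_ZX].$$
*The singular support is the union of these $3^n$ conormal bundles.*

This proves the hypotheses assumed in [E3, Appendix A] and gives the coefficients in closed form.

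**Theorem 5.** *Let $p$ be any odd prime and $n\ge2$.*

*(a) If $n$ is even, the geometric monodromy group of $\mathcal W_n$ on $\Sigma=\{h_{2i}=-h_{2i-1}\text{ for all }i\}$ is $\mathrm{Sp}_{r(n)}$.*

*(b) In the notation of Corollary 3, put $c_0=0$. Suppose that the differences $c_i-c_j$, for ordered pairs $i\ne j$, are pairwise distinct. Then the connected geometric monodromy group on the ray through $a$ is $\mathrm{SL}_{r(n)}$. This condition defines a dense Zariski-open set of directions.*

### 1.4. Method and inputs

The proof in [E3] uses the fact that, along a ray, $\mathcal W_n$ is the Fourier transform of a fixed sheaf. This is not available on a general arc. We instead compute nearby cycles on an explicit model of the $t$-line. The contributions that we cannot compute directly all have the same sign, and a dimension count shows that they vanish.

Localizing at critical points follows the stationary phase method of Laumon [L], Fu [F] and Abbes–Saito [AS]. Reading Jordan blocks from weights goes back to Deligne [D], and is used on coordinate lines in [E1].

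We use three known facts.

**(F1)** The sheaf $\mathrm{Kl}$ is lisse on $\mathbb G_m$ and pure of weight $1$. Its monodromy at $0$ is $U_2$, with graded pieces $\overline{\mathbb Q}_\ell$ and $\overline{\mathbb Q}_\ell(-1)$. At $\infty$ it is the direct image of $\mathcal L_\psi(2w)\otimes\mathcal Q(w)$ under $w\mapsto w^2$, twisted by an unramified character of weight $1$. See [K1] and [FW, Theorem 1.1].

**(F2)** For distinct $a_i\in k^\times$, the geometric monodromy group of $\bigoplus_i\mathrm{Kl}(a_it)$ is $\prod_i\mathrm{SL}_2$. This is the Goursat–Kolchin–Ribet criterion [K2, §1.8]; see also [E4, Lemma A.2].

**(F3)** The groups $H^i_c(\mathbb G_m,\mathcal N_h)$ vanish for $i\ne1$. For $i=1$ they form a lisse sheaf $\mathcal H_n$ of rank $2^n$, and $\mathcal W_n=\mathcal H_n/\mathcal E_n$. The fibre of $\mathcal E_n$ is the image of the inertia invariants of $\mathcal N_h$ at $t=0$. The weight-graded pieces of $\mathcal E_n$ are geometrically constant, of weight $2j$ and rank $\nu_{n,j}$ for $0\le j\le n/2$. See [E1, Theorem 5.3] and [E2, Theorem 2.10].

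## 2. Proof of Theorem 1

Write $\mathcal N=\mathcal N_h$, a sheaf on $\mathbb G_{m,K}$, and put $H=\mathcal H_{n,h}$.

### 2.1. Weights

Choose a finite field over which the arc and the finitely many objects below are defined. The corresponding local Weil group acts on all the spaces that we consider. For such a space $E$, put
$$\langle E\rangle=\sum_w[\mathrm{gr}_wE]\,T^{w-n-1}.$$
Here $\mathrm{gr}_w$ refers to the weight filtration [D, §1.7], and brackets denote the class of an $I$-representation. This invariant is additive in exact sequences.

By [D, 1.8.4], the weight filtration of $V$ is its monodromy filtration centred at $n+1$. So every direct summand $V'$ of the Weil representation $V$ satisfies
$$\langle V'\rangle=\mathrm{ch}\,V'.\tag{2}$$
In particular, $\langle V'\rangle$ is invariant under $T\mapsto T^{-1}$.

### 2.2. A model of the line

For a saddle with $c=L(s)$, consider the disc
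$$D_c=\{t:v(t-c^2)\ge v(c)\},\qquad\text{with coordinate } z=\frac{t-c^2}{2c}.$$
On it, $v(t)=2v(c)<0$. Two such discs are equal or disjoint. They are equal exactly when $v(c-c')\ge0$ or $v(c+c')\ge0$. Each disc $D$ defines a smooth model $\mathcal X_D$ of $\mathbb P^1$ over the integers $\mathcal O'$ of $K'$, with coordinate $z$.

Fix $M>\max(0,e_1,\dots,e_n)$. Starting with $\mathbb P^1_{\mathcal O}$, blow up the specialization of $t=0$ successively $M$ times, and then extend scalars to $\mathcal O'$. The special fibre of this model $\mathcal X_{\rm ch}$ is a chain $C_0,\dots,C_M$, where $C_m$ has coordinate $\tau=t/\pi^m$.

Let $\mathcal X$ be the closure of the diagonal $\mathbb P^1_{K'}$ in $\mathcal X_{\rm ch}\times\prod_D\mathcal X_D$. The discs $D$ and $\{v(t)\ge0\}$ are pairwise disjoint. Hence, along the special fibre of any one factor with its point at infinity removed, the inverse coordinates $1/t$ and $1/z$ of the other factors are regular and vanish. The projection of $\mathcal X$ to that factor is therefore an isomorphism away from that point.

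Thus the special fibre $Y$ of $\mathcal X$ is the disjoint union of:

* an affine line $\mathbb A^1_D$ for each disc $D$;
* the tori $C_m^\circ=\{\tau\ne0,\infty\}\subset C_m$, for $0\le m\le M$;
* the points $x_m=\{\tau=0\}\in C_m$, which are nodes for $m<M$;
* one point $x_\infty$, the common point at infinity of $C_0$ and all the $\mathbb A^1_D$.

The set of discs is Galois stable. So $I$ acts on $Y$, trivially on the chain. It acts compatibly on the nearby cycles $\Psi=R\Psi(j_!\mathcal N)$, and
$$R\Gamma(Y,\Psi)=H[-1].$$

The complex $\Psi[1]$ is perverse [I, §4]. Hence its only cohomology sheaves are $\Psi^0$ and $\Psi^1$. The sheaf $\Psi^1$ has finite support, and $\Psi^0$ has no nonzero section with finite support.

Below, "near" a subset of $Y$ means on the henselization of $\mathcal X$ along it.

### 2.3. Two local lemmas

**Lemma 6.** *Let $\xi$ be a generic point of the special fibre of a smooth $\mathcal O'$-curve. Let $u,f$ be regular at $\xi$, and suppose that the residue of $u$ is not a $p$-th power. Let $\alpha,\alpha'\in K'$ with $v(\alpha)<0$, and let $\mathcal T$ be tamely ramified at $\xi$. Then*
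$$R^0\Psi\big(\mathcal L_\psi(\alpha u+\alpha'+f)\otimes\mathcal T\big)_\xi=0.$$

*Proof.* Let $F$ be the fraction field of the strict henselization at $\xi$. The stalk is the space of invariants under the absolute Galois group of $FK^{\rm sep}$. This group acts trivially on $\mathcal T$ and on $\mathcal L_\psi(\alpha'+f)$.

Suppose it acts trivially on $\mathcal L_\psi(\alpha u)$. Then $\alpha u=b^p-b$ for some $b\in FK''$, with $K''/K'$ finite. By smoothness, a uniformizer of $K''$ is a uniformizer of $FK''$, and the residue field of $FK''$ is separable over $k(\xi)$. Comparing leading terms makes the residue of $u$ a $p$-th power, a contradiction. ∎

Call such a sheaf *fierce*. A fierce local summand of $\mathcal N$ contributes nothing to $\Psi^0$ on an open stratum, because $\Psi^0$ has no sections with finite support.

Near a subset of $Y$ on which $1/(h_it)$ is regular and zero for all $i\in A$, (F1) gives a Galois-equivariant isomorphism
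$$\bigotimes_{i\in A}\mathrm{Kl}(h_it)\cong f_{A*}\Big(\mathcal L_\psi\big(2\textstyle\sum_iw_i\big)\otimes\mathcal Q\big(\prod_iw_i\big)\Big),\tag{3}$$
up to an unramified twist of weight $|A|$. Here $f_A$ is the cover $w_i^2=h_it$ $(i\in A)$. After choosing $\sqrt t$, its sheets are $w_i=s_i\sqrt t$ with $s\in\Omega_A$. The phase on the sheet $s$ is $2L(s)\sqrt t$.

Fix $m$ and put $\tau=t/\pi^m$. The Kummer factor $f_{A*}\mathcal Q(\prod w_i)$ is a sum of lines indexed by $\Omega_A$. Two commuting tame generators act on it. The generator $g$ moves the roots of $\pi$ and gives the action of $I$. The generator $\sigma$ moves the roots of $\tau$.

**Lemma 7.** *Let $\Xi\subseteq\Omega_A$ be stable under $I$ and under $s\mapsto-s$. Let $E_\Xi$ be the sum of the corresponding lines. Then $[E_\Xi]=|\Xi|\,\Theta(A,m)$. If $i_0\in A$, then*
$$[E_\Xi^\sigma]=\begin{cases}0,&|A|\text{ odd},\\ \frac12|\Xi|\,\Theta(A,e_{i_0}),&|A|\text{ even}.\end{cases}$$

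*Proof.* On the direct image of $\mathcal Q(w)$ under squaring, a tame generator acts by an operator $J$ that exchanges the two lines and satisfies $J^2=-1$. Since $h_it$ is a unit of $\mathcal O$ times $\pi^{m-e_i}\tau$, we have
$$g=\bigotimes_iJ^{m-e_i},\qquad \sigma=\bigotimes_iJ.$$
Put $e=\sum_{i\in A}(e_i-m)$. If all the exponents are even, $g$ is the scalar $(-1)^{e/2}$. Otherwise $g$ moves every line and $g^2=(-1)^e$, so the two square roots of $(-1)^e$ occur equally often as eigenvalues. This proves the first formula.

For odd $|A|$ we have $\sigma^2=-1$, so there are no invariants. For even $|A|$, the invariants consist of one line for each pair $\pm s$. On them $g$ acts as $g\sigma^{e_{i_0}-m}=\bigotimes_iJ^{e_{i_0}-e_i}$. This operator does not change the sign of $s_{i_0}$. So it is either scalar or moves every pair, and the same computation applies. ∎

### 2.4. The discs

Fix $D=D_c$ and put $A=\{i:e_i-2v(c)>0\}$. Near $\mathbb A^1_D$, the function $t/c^2=1+2z/c$ reduces to $1$. It therefore has canonical roots of all orders prime to $p$. Put $w=c\sqrt{t/c^2}$ and $u=w-c$. The function $u$ is regular and reduces to the coordinate $z$.

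For $i\notin A$, the functions $h_it$ and $h_ic^2$ have the same constant reduction, at which $\mathrm{Kl}$ is lisse or tame. The canonical roots of their ratio give $\mathrm{Kl}(h_it)\cong\mathrm{Kl}(h_ic^2)$.

For $i\in A$ we use (3), with $\sqrt t=-w$. Up to unramified twists, we obtain
$$\mathcal N\cong\bigoplus_{s\in\Omega_A}\mathcal L_\psi\big((u+c-L(s))^2\big)\otimes\mathcal L_\psi(-L(s)^2)\otimes\mathcal Q\Big(\prod_{i\in A}cs_i\Big)\otimes\bigotimes_{i\notin A}\mathrm{Kl}(h_ic^2).$$

The summands with $v(c-L(s))<0$ are fierce. The others correspond bijectively to the saddles whose disc is $D$. In each of these, the first factor is lisse on the model and the other factors are pulled back from $K'$.

Consequently, $\Psi^0$ on $\mathbb A^1_D$ is a sum of translates of $\mathcal L_\psi(u^2)$, each tensored with a constant sheaf. It is totally wild at infinity, and its compactly supported cohomology lies in degree one. Only fierce summands contribute to $\Psi^1$.

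The group $I$ permutes these summands as it permutes the saddles. To compute the action of $I_\gamma$, for $\gamma=\{\pm s\}$, choose $c=L(s)$. Then $c^2$, $cs_i$ and $w/c$ are defined over $K_\gamma$. Thus $I_\gamma$ acts on $u=c(w/c-1)$ through the sign character $\mathcal Q(c^2)$. The involution $u\mapsto-u$ acts by $-1$ on the line $H^1_c(\mathbb A^1,\mathcal L_\psi(u^2))$, because its invariants are $H^1_c(\mathbb A^1,\mathcal L_\psi)=0$. So the contribution of $\gamma$ is exactly $V_\gamma$, and
$$\bigoplus_DH^1_c(\mathbb A^1_D,\Psi^0)\cong V_{\rm sad}.\tag{4}$$

We also need the dimension of this space. Let $\tilde s\in\Omega$ have $d=d(\tilde s)>0$, and let $s$ be its restriction to $A=\{i:e_i+d>0\}$. Each omitted coordinate has valuation at least $d/2$. Hence
$$d(s)=d,\qquad v\big(L(\tilde s)^2-L(s)^2\big)\ge0,\tag{5}$$
and $\{\pm s\}$ is a saddle. Conversely, if $\{\pm s\}$ is a saddle, every extension of $s$ to $\Omega$ has the same value of $d$. Since $\dim V_\gamma=2^{n-|A|}$, it follows that
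$$\dim V_{\rm sad}=N/2,\qquad\text{where } N=\#\{s\in\Omega:d(s)>0\}.\tag{6}$$

### 2.5. The tori

Near $C_m^\circ$, the factors of $\mathcal N$ behave as follows.

* If $e_i<m$, then $\mathrm{Kl}(h_it)$ is a tame extension of $\overline{\mathbb Q}_\ell(-1)$ by $\overline{\mathbb Q}_\ell$.
* If $e_i=m$, it is lisse on the model and reduces to $\mathrm{Kl}(\bar h_i\tau)$.
* The factor $\mathcal L_\psi(t)$ is lisse on the model. Its reduction $\mathcal L_m$ is $\mathcal L_\psi(\tau)$ for $m=0$, and is trivial for $m>0$.
* The factors with $i\in B_m$ are given by (3). The sheets with $d(s)>m$ are fierce, by Lemma 6 with $u=\sqrt\tau$. On the other sheets the phase is regular. It reduces to $2\beta_s\sqrt\tau$, where $\beta_s$ is the residue of $\pi^{m/2}L(s)$.

Let $\mathcal B_m$ be the sheaf of nearby cycles of the sheets with $d(s)\le m$. It is lisse and pure of weight $|B_m|$, with finite geometric monodromy. The reduced phase is an $I$-invariant function on the cover. So $I$ acts on $\mathcal B_m$ through the Kummer factor, as in Lemma 7. Put
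$$\mathcal P_m=\mathcal L_m\otimes\mathcal B_m\otimes\bigotimes_{i\in Z_m}\mathrm{Kl}(\bar h_i\tau).$$
This sheaf is pure of weight $|A_m|$.

A lisse sheaf that is tame along a smooth special fibre has lisse nearby cycles, concentrated in degree zero. So on $C_m^\circ$ only fierce summands contribute to $\Psi^1$, and $\Psi^0$ has an equivariant filtration with associated graded
$$\mathcal P_m\otimes\big(\overline{\mathbb Q}_\ell\oplus\overline{\mathbb Q}_\ell(-1)\big)^{\otimes(n-|A_m|)}.$$

We need four invariants of $\mathcal P_m$, together with their $I$-actions. By (F1), at $\tau=\infty$ the sheaf $\mathcal P_m\otimes\mathcal L_m^{-1}$ has the same description as $\mathcal B_m$, with $A_m$ in place of $B_m$. Note that $\beta_s=0$ exactly when $d(s)<m$.

**(a) The Swan class.** For $m=0$, all breaks at infinity are $1$. For $m>0$, the sheets with $d(s)=m$ have break $\frac12$ and the others are tame. By Lemma 7, the sum over all breaks $b$ of $b\cdot[\text{part of break }b]$ is $S_m$.

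**(b) The unipotent part at infinity.** For $m>0$ it is the space of $\sigma$-invariants of the sheets $s\in\Omega_{A_m}$ with $d(s)<m$. For $m=0$ it is zero. Since $A_m=B_{m-1/2}$, it equals $R_{m-1/2}\otimes U_1$ in both cases.

**(c) The unipotent part at zero.** All the reduced phases vanish at $\tau=0$. So $\mathcal P_m$ is tame there, with unipotent part $R_{m+1/2}\otimes U_2^{\otimes|Z_m|}$.

**(d) Global invariants.** For $m>0$, the invariants of $\mathcal B_m$ come from the sheets with $\beta_s=0$ and have class $R_m$. By (F2), the product of Kloosterman sheaves has connected monodromy group, and its invariants have dimension $\kappa_m$. Since $\mathcal B_m$ has finite monodromy, $[H^0(\mathbb G_m,\mathcal P_m)]=\kappa_mR_m$. For $m=0$ both sides vanish.

Now use the exact sequence
$$0\to H^0(\mathbb G_m,\mathcal P_m)\to\mathcal P_m^{I_0}\oplus\mathcal P_m^{I_\infty}\to H^1_c(\mathbb G_m,\mathcal P_m)\to H^1(\mathbb P^1,j_*\mathcal P_m)\to0.$$
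By [D, 3.2.3], the last term is pure of weight $|A_m|+1$. By [D, 1.8.4], a block $U_b$ at $0$ or $\infty$ contributes an invariant line of weight $|A_m|+1-b$. Geometric semisimplicity gives $H^2_c\cong H^0(-1)$.

The Grothendieck–Ogg–Shafarevich formula, applied to each $I$-isotypic component, gives $[H^1_c]-[H^2_c]=S_m$. This determines the class of the pure term. Finally, $U_2^{\otimes l}$ has $\nu_{l,j}$ blocks of size $l+1-2j$. Altogether,
$$\begin{aligned}&\langle H^1_c(C_m^\circ,\Psi^0)\rangle-\langle H^2_c(C_m^\circ,\Psi^0)\rangle\\&\quad=(T+T^{-1})^{n-|A_m|}\Big(S_m+\phi_{|Z_m|}R_{m+\frac12}+\phi_0R_{m-\frac12}-(T+T^{-1}-2)\kappa_mR_m\Big).\end{aligned}\tag{7}$$

At $T=1$ this has dimension $2^{n-|A_m|}\dim S_m$. Adjoining coordinates with $e_i<m$ does not affect the conditions $d(s)=m$ and $d(s)\le m$. So this dimension is $2^n-N$ for $m=0$, and $\frac12\#\{s\in\Omega:d(s)=m\}$ for $m>0$. The sum of these dimensions over all $m$ is
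$$2^n-N/2.\tag{8}$$

### 2.6. The remaining points

Consider a node $x_m$, with $m<M$. There $1/(h_it)$ vanishes for $i\in B_m$, while $t$ and the other $h_it$ vanish. By (3), near $x_m$ we have $\mathcal N=\mathcal N'\oplus\mathcal N''$. The two summands come from the sheets $s\in\Omega_{B_m}$ with $d(s)\le m$ and with $d(s)>m$, respectively.

The sheaf $\mathcal N''$ is a sum of fierce sheaves at the generic point of $C_m$. It is lisse on the geometric Milnor fibre at $x_m$, which is connected. So it has no nonzero section there, and it contributes only to $\Psi^1$.

On the sheets of $\mathcal N'$, the square of the phase is $4\pi^mL(s)^2\tau$, which vanishes at $x_m$. The Artin–Schreier factor is therefore trivial, and $\mathcal N'$ is tame. By the standard computation of tame nearby cycles at a node [SGA7, Exp. I], its $\Psi^0$ is the space of $\sigma$-invariants, and its $\Psi^1$ is the space of $\sigma$-coinvariants twisted by $(-1)$.

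The unipotent part for $\sigma$ is $R_{m+1/2}\otimes U_2^{\otimes l}$, where $l=n-|B_m|$. A block of size $b$ contributes weight $n+1-b$ to $\Psi^0$ and weight $n+1+b$ to $\Psi^1$. Hence
$$\langle\Psi^1(\mathcal N')_{x_m}\rangle-\langle\Psi^0(\mathcal N')_{x_m}\rangle=R_{m+\frac12}\big(\phi_l(T^{-1})-\phi_l(T)\big).\tag{9}$$
This expression changes sign under $T\mapsto T^{-1}$. In particular it has dimension zero.

At $x_M$ we have $\Psi^0=0$. Indeed, the geometric Milnor fibre is irreducible and contains $t=0$, where $j_!\mathcal N$ has zero stalk.

At $x_\infty$ we also have $\Psi^0=0$. Indeed, $\Psi^0$ has no sections with finite support, and it is totally wild along every branch of $Y$ through $x_\infty$, by §2.4 and §2.5(a).

### 2.7. Conclusion

Add the Euler characteristics of $\Psi$ over the strata of $Y$. This gives
$$\langle H\rangle=\langle V_{\rm sad}\rangle+\sum_{m\le M}(7)+\sum_{m<M}(9)+\langle E\rangle,\tag{10}$$
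where $E$ is the direct sum of the stalks of $\Psi^1$ not yet counted. These come from the fierce summands, from the sheaves $\mathcal N''$, and from $x_M$ and $x_\infty$. The corresponding stalks of $\Psi^0$ vanish, so $E$ is a vector space and not merely a virtual one.

Taking dimensions in (10) and using (6) and (8), we get
$$2^n=N/2+(2^n-N/2)+\dim E.$$
So $E=0$.

In particular, $\Psi$ vanishes at $x_\infty$ and equals $\Psi^0$ on each $\mathbb A^1_D$. The connected components of $Y\smallsetminus\{x_\infty\}$ are the lines $\mathbb A^1_D$ and the punctured chain. By (4),
$$H=H^1_c(Y\smallsetminus\{x_\infty\},\Psi)=V_{\rm sad}\oplus H',$$
where $H'$ is the contribution of the chain.

The subspace $\mathcal E_{n,h}$ is the image of a boundary map from a skyscraper sheaf at $t=0$. The nearby cycles of that sheaf are supported at $x_M$, so $\mathcal E_{n,h}\subseteq H'$. Therefore $V=V_{\rm sad}\oplus V_{\rm reg}$, with $V_{\rm reg}=H'/\mathcal E_{n,h}$.

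By (F3), $\langle\mathcal E_{n,h}\rangle=\phi_n+b_n$. So (2) and (10) give
$$\mathrm{ch}\,V_{\rm reg}=\sum_{m\le M}(7)+\sum_{m<M}(9)-\phi_n-b_n.$$
Average this identity with its image under $T\mapsto T^{-1}$. The left side is unchanged, the terms (9) disappear, and each $\phi_l$ becomes $\Phi_l$. Since $T+T^{-1}-2=2\Phi_0$, the result is (1). Only powers of $\chi$ occur in (1), so $V_{\rm reg}$ is tame. ∎

As a check, for $(e_i)=(-1,0,\dots,0)$ and $(1,0,\dots,0)$, formula (1) gives the two Jordan types in [E1, Theorem C].

## 3. Proofs of the corollaries

*Proof of Corollary 2.* On wild inertia, $V_\gamma$ is a sum of $2^{n-|A|}$ copies of $\mathcal L_\psi(-c^2)$. By (5), these are the characters $\mathcal L_\psi(-L(\tilde s)^2)$ attached to the extensions $\tilde s\in\Omega$ of $s$. The characters with $d(\tilde s)\le0$ are trivial, and $V_{\rm reg}$ is tame. This proves the first assertion.

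Restriction to $K'$ doubles Swan conductors. If $d(s)>0$, then $L(s)^2$ has pole order $2d(s)$ in $K'$. Artin–Schreier reduction lowers this order exactly when it is divisible by $p$. ∎

*Proof of Corollary 3.* Here all $e_i=1$. The saddles are the pairs $\pm s\in\Omega$ with $L(s)\ne0$. Each is fixed by $I$, and $c^2\prod_ics_i$ is a constant multiple of $x^{n+1}$. This gives the wild part.

Only $m=0,1$ contribute to (1). We have
$$S_0=\delta\chi^n(1+\chi^2),\qquad S_1=2^{n-1}-\delta,\qquad R_1=R_{3/2}=1.$$
Also $R_{1/2}=\delta$ for even $n$, while $R_{1/2}=\kappa=0$ for odd $n$. Hence
$$\mathrm{ch}\,V_{\rm reg}=\delta\chi^n(1+\chi^2)+2^{n-1}-\delta-b_n+(T+T^{-1}-2)(R_{1/2}-\kappa),$$
which is the stated decomposition. ∎

## 4. Proof of Theorem 4

We use the following general results.

**(C1)** Two lisse sheaves on $\mathbb G_m^n$ with the same rank and the same Swan conductor on every arc have extensions by zero with the same characteristic cycle. Indeed, their pull-backs to any variety have the same Euler characteristic, by H. Kato [Ka, Theorem 0.1]. This property determines the characteristic cycle, by Saito–Yatagawa [SY, §3].

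**(C2)** Singular supports and characteristic cycles commute with external products [S2, Theorem 2.2].

**(C3)** Let $f:X\to X'$ be a morphism of smooth projective varieties. Suppose that the direct image $f_\circ SS(\mathcal F)\subseteq T^*X'$ has dimension at most $\dim X'$. Then $CC(Rf_*\mathcal F)=f_!CC(\mathcal F)$ [S3].

**(C4)** Singular supports on $X$ have pure dimension $n$ [B]. The Euler characteristic is the intersection number of $CC$ with the zero section. For a perverse sheaf, $SS$ is the support of $CC$. On a curve, $-CC(j_!\mathcal F)$ has coefficient $\operatorname{rank}\mathcal F$ on the zero section, and coefficient $\operatorname{rank}\mathcal F+\mathrm{Swan}$ on the fibre at each missing point [S1].

For a function $g$ of $l$, write $\Lambda(g)=(-1)^n\sum_Zg(l(Z))[T_Z^*X]$. On the torus with coordinates $s_1,\dots,s_n$, put
$$\mathcal A_n=\mathcal L_\psi\big(-(s_1+\dots+s_n)^2\big).$$

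**Lemma 8.** *We have $SS(j_!\mathcal A_n)\subseteq\bigcup_ZT_Z^*X$ and $CC(j_!\mathcal A_n)=\Lambda(2^{l+1}-1)$.*

*Proof.* Let $x\in X$ be a closed point. Let $Z$ be the smallest coordinate stratum containing it, and let $J$ be its set of infinite coordinates. If $J=\emptyset$, then $\mathcal A_n$ extends to a lisse sheaf near $x$, and both claims hold there.

Otherwise choose $i_0\in J$. Consider the automorphism
$$s_{i_0}\mapsto s_{i_0}+\sum_{i\notin J}s_i$$
of $(\mathbb P^1)^J\times\mathbb A^{n-|J|}$. It fixes $x$ and preserves each boundary divisor through $x$. Near $x$, it identifies $j_!\mathcal A_n$ with $j_!\mathcal A_{|J|}\boxtimes j_!\overline{\mathbb Q}_\ell$. By (C2), the fibre of the singular support at $x$ is conormal to $Z$. This proves the first claim.

By (C4), the singular support is then a union of bundles $T_Z^*X$. The same local description shows that $CC(j_!\mathcal A_n)=\Lambda(g)$ for a function $g$ independent of $n$, with $g(0)=1$. Explicitly, $(-1)^lg(l)$ is the coefficient of the cotangent fibre at $(\infty,\dots,\infty)$ in $CC(j_!\mathcal A_l)$.

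The intersection number of $T_Z^*X$ with the zero section is $(-2)^{\dim Z}$. So the index formula gives
$$\chi_c(\mathbb G_m^n,\mathcal A_n)=\sum_l(-1)^l\binom nlg(l).$$
A linear change of variables shows that $\chi_c(\mathbb A^m,\mathcal A_m)=-1$ for $m\ge1$. The value for $m=0$ is $1$. Inclusion–exclusion over the coordinate subspaces therefore gives $\chi_c(\mathbb G_m^n,\mathcal A_n)=2(-1)^n$ for $n\ge1$. These equations determine $g$ recursively, and $g(l)=2^{l+1}-1$ solves them. ∎

By (C2) and (C4), the second claim of Lemma 8 says that
$$CC(j_!\mathcal A_n)=2\,CC(j_!\mathcal L_\psi^{\boxtimes n})-CC(j_!\overline{\mathbb Q}_\ell).\tag{11}$$

Let $f:X\to X$ square each coordinate. It maps each open coordinate stratum to itself by an étale map. So $f_\circ$ carries $\bigcup_ZT_Z^*X$ into itself, and (C3) applies to all three sheaves in (11).

In one variable, the direct images of $\mathcal L_\psi$ and $\overline{\mathbb Q}_\ell$ under squaring have rank two and are tame at $0$. Their Swan conductors at $\infty$ are $1$ and $0$. Pushing (11) forward and using (C2), we get
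$$CC(j_!f_*\mathcal A_n)=\Lambda(2\cdot2^{n-l}3^l-2^n).$$

By Corollary 2, the sheaves $\mathcal W_n^{\oplus2}$ and $f_*\mathcal A_n\oplus\overline{\mathbb Q}_\ell^{\,2r(n)-2^n}$ have isomorphic restrictions to wild inertia on every arc. By (C1),
$$2\,CC(j_!\mathcal W_n)=\Lambda\big(2\cdot2^{n-l}3^l-2^n+2r(n)-2^n\big)=2\,\Lambda(2^{n-l}3^l-b_n).$$
All the coefficients are nonzero, and $j_!\mathcal W_n[n]$ is perverse because $j$ is affine. The assertion about the singular support follows from (C4). ∎

For $n=4$ the coefficients are $10,18,30,48,75$, as conditionally predicted in [E3].

## 5. Proof of Theorem 5

The connected monodromy groups below are semisimple, by purity [D, §3.4]. We use the following case of the theorem of Kazhdan–Margulis, Gabber and Beukers–Heckman [K2, Chapter 1].

**(G)** An irreducible semisimple Lie subalgebra of $\mathfrak{gl}(W)$ that contains a nilpotent element of rank one is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.

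Write $\mathcal V_a$ for the restriction of $\mathcal W_n$ to the ray $x\mapsto xa$.

**Lemma 9.** *Suppose that the $a_i$ are distinct, and let $G$ be the geometric monodromy group of $\mathcal V_a$. Then either $G^0$ acts irreducibly, or $\mathcal V_a\cong\mathcal V_a\otimes\mathcal L_\psi(cx)$ for some $c\ne0$.*

*Proof.* The substitution $t\mapsto t/x$ identifies $\mathcal V_a$ with the pull-back by $x\mapsto1/x$ of the Fourier transform of the middle extension of $\bigotimes_i\mathrm{Kl}(a_it)$; compare [E2, Proposition 4.14]. This tensor product is irreducible by (F2). So $\mathcal V_a$ is irreducible [L].

Let $\rho$ be an irreducible representation of $G/G^0$, regarded as a sheaf on the ray. The monodromy of $\mathcal V_a$ at $x=0$ is unipotent, by Theorem 1 with all $e_i=-1$. It therefore lies in $G^0$, and $\rho$ is lisse on $\mathbb A^1$.

By Corollary 3, wild inertia at infinity acts on $\mathcal V_a$ through characters of the form $\mathcal L_\psi(cx)$. The same then holds for $\rho$. Choose $c$ occurring in $\rho$. The Swan conductor of $\rho\otimes\mathcal L_\psi(-cx)$ is less than its rank, so its Euler characteristic on $\mathbb A^1$ is positive. Its $H^2_c$ is therefore nonzero, and irreducibility gives $\rho\cong\mathcal L_\psi(cx)$.

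If $G^0$ acts reducibly, the representation $\mathrm{End}_{G^0}(\mathcal V_a)$ of $G/G^0$ has dimension greater than one. Its invariants have dimension one. So it contains some $\mathcal L_\psi(cx)$ with $c\ne0$, which gives the stated isomorphism. ∎

### Proof of (a)

By [E3, Theorem D(iii)], the group preserves a nondegenerate alternating form on the fibre $W$. The case $n=2$ is noted in [E3], so let $n=2m\ge4$. Let $\mathfrak g\subseteq\mathfrak{sp}(W)$ be the Lie algebra of the group. It suffices to prove that $\mathfrak g=\mathfrak{sp}(W)$.

*Irreducibility.* Choose $a\in\Sigma$ with distinct coordinates, so that $\kappa=0$. By Corollary 3, $\mathcal V_a$ has nonzero inertia invariants at infinity. Indeed, it has a block $U_2$ if $\delta>0$, and it has $2^{n-1}-b_n>0$ trivial summands if $\delta=0$.

For $c\ne0$, the tame part of $\mathcal V_a\otimes\mathcal L_\psi(cx)$ at infinity is a sum of copies of $\mathcal Q(x)$, so it has no invariants. By Lemma 9, $\mathfrak g$ acts irreducibly.

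*A nilpotent element of small rank.* Take
$$a=(\beta_1^2,-\beta_1^2,\dots,\beta_m^2,-\beta_m^2),$$
with $\beta$ a general $k$-point of the hyperplane $\sum\beta_j=0$. The signed sums of square roots of the $a_i$ are
$$(1+\sqrt{-1})\sum_j\zeta_j\beta_j,\qquad\zeta\in\mu_4^m.$$
Such a sum vanishes only for the four constant vectors $\zeta$. So $\delta=2$.

For $m=2$ we have $\kappa=1$. For $m\ge3$ the coordinates of $a$ are distinct, so $\kappa=0$. By Corollary 3, the logarithm of the unipotent part of the monodromy at infinity is an element $N_a\in\mathfrak g$ of square zero and of rank $\delta-\kappa\in\{1,2\}$. If the rank is one, (G) finishes the proof.

*The case of rank two.* Complete $N_a$ to an $\mathfrak{sl}_2$-triple in $\mathfrak g$. Its semisimple element gives gradings $\mathfrak g=\bigoplus\mathfrak g_i$ and $W=W_1\oplus W_0\oplus W_{-1}$, with $N_a\in\mathfrak g_2$ and $\dim W_1=2$.

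Let $W'\subseteq W_1$ be a $\mathfrak g_0$-submodule. By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak g$-module generated by $W'$ meets $W_1$ exactly in $W'$. So $W_1$ is an irreducible $\mathfrak g_0$-module, and the image of $\mathfrak g_0$ in $\mathfrak{gl}(W_1)$ contains $\mathfrak{sl}(W_1)$.

Now $\mathfrak g_2$ is a nonzero $\mathfrak g_0$-submodule of $\mathfrak{sp}(W)_2=\mathrm{Sym}^2W_1$, which is irreducible. Hence $\mathfrak g_2=\mathrm{Sym}^2W_1$, and it contains nilpotent elements of rank one. By (G), $\mathfrak g=\mathfrak{sp}(W)$. ∎

### Proof of (b)

The hypothesis implies that $c_0,c_1,\dots$ are distinct. It follows that the $a_i$ are distinct: an equality $a_i=a_j$ would produce a repeated value if $n\ge3$, and the value $0$ if $n=2$.

No nonempty subset of $\{c_i\}$ is stable under a nonzero translation, since that would repeat a difference. So Corollary 3 and Lemma 9 show that the monodromy Lie algebra $\mathfrak g$ of $\mathcal V_a$ acts irreducibly on the fibre $W$.

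Under wild inertia at infinity, $W$ is the sum of the eigenspaces $W^{(i)}$ for the characters $\mathcal L_\psi(-c_ix)$. All of them except $W^{(0)}$ are lines. Wild inertia normalizes $\mathfrak g$, and it acts on the spaces $\mathrm{Hom}(W^{(i)},W^{(j)})$, $i\ne j$, by distinct nontrivial characters. Since $\mathfrak g$ is irreducible, it is not block diagonal. It therefore contains a nonzero element of one of these spaces. That element is nilpotent of rank one, so $\mathfrak g$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ by (G).

For $n=2$ these algebras coincide. Suppose that $n\ge3$ and $\mathfrak g=\mathfrak{sp}(W)$. Then wild inertia acts by symplectic similitudes, so the set $\{c_i\}$ is stable under a reflection $c\mapsto c'-c$. This set has at least five elements. Hence two different pairs have the same sum, contrary to the hypothesis.

It remains to show that the condition, which is clearly open, is satisfied somewhere. Consider the zero form and the quadratic forms $(\sum\varepsilon_is_i)^2$, where $\varepsilon_i=\pm1$ and $\varepsilon_1=1$. It suffices to check that a sum of two of these forms determines the unordered pair.

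Since $p\ge3$, the coefficient of $s_1^2$ determines how many of the two forms are nonzero. The only case to consider is that both are nonzero, with sign vectors $\varepsilon$ and $\varepsilon'$. The coefficients of $s_1s_j$ determine where $\varepsilon$ and $\varepsilon'$ agree, and their values there. On the remaining indices, the coefficients of $s_is_j$ determine $\varepsilon$ up to a common sign. Changing that sign exchanges $\varepsilon$ and $\varepsilon'$. ∎

## References

[AS] A. Abbes and T. Saito, *Local Fourier transform and epsilon factors*, Compos. Math. 146 (2010).

[B] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[D] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[E1] H. Ebadi, *Cohomology of linearly constrained Kloosterman families: Newton polytopes, weights, and boundary monodromy*, arXiv:2610.03081.

[E2] H. Ebadi, *Moments and large geometric monodromy for linearly constrained Kloosterman families*, arXiv:2610.04099.

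[E3] H. Ebadi, *Stationary phase along rays and the determinant of linearly constrained Kloosterman families*, arXiv:2611.16254.

[E4] H. Ebadi, *The Riemann hypothesis for L-functions of linearly constrained Kloosterman families: Frobenius polynomials and intersection cohomology*, arXiv:2611.30138.

[F] L. Fu, *Calculation of ℓ-adic local Fourier transformations*, Manuscripta Math. 133 (2010).

[FW] L. Fu and D. Wan, *L-functions for symmetric products of Kloosterman sums*, J. reine angew. Math. 589 (2005).

[I] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[Ka] H. Kato, *Wild ramification and restrictions to curves*, arXiv:1611.07642.

[K1] N. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies 116, 1988.

[K2] N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, 1990.

[L] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

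[S1] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017).

[S2] T. Saito, *Characteristic cycle of the exterior product of constructible sheaves*, arXiv:1607.03157.

[S3] T. Saito, *Characteristic cycles and the conductor of direct image*, J. Amer. Math. Soc. 34 (2021).

[SY] T. Saito and Y. Yatagawa, *Wild ramification determines the characteristic cycle*, Ann. Sci. Éc. Norm. Supér. 50 (2017).

[SGA7] A. Grothendieck, P. Deligne and N. Katz, *Groupes de monodromie en géométrie algébrique*, Lecture Notes in Math. 288 and 340.
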